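\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ub}{\bar{u}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Tb}{\overline{T}}

\begin{document}

\title[Fast and slow FitzHugh-Nagumo pulses are connected]{On the Connection between Fast and Slow Traveling Pulses in the FitzHugh-Nagumo System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
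When recovery is slow, the FitzHugh-Nagumo equation has a fast and a slow traveling pulse. It has long been conjectured that the two lie on one branch, which turns around as the recovery rate increases. This was known only for thresholds $a$ close to $1/2$. We prove it for every $0<a<1/2$, throughout the parameter range in which the rest state is unique. In particular, the speeds of traveling pulses fill out exactly the interval between zero and the speed of the Nagumo front. The construction uses neither a small parameter nor numerical computation. It rests on two properties that persist along the branch: the front of the pulse is concave in the phase plane, and the rest of the pulse is confined by an explicit barrier to a region that carries a Lyapunov function. Finally, we show that for every recovery rate the slowest of these pulses has a positive eigenvalue or a multiple eigenvalue at zero.
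\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A nerve fiber conducts an impulse only if excitation is quick compared with recovery. The theory of traveling pulses has been built around the extreme form of this statement, in which the ratio $\eps$ of the two rates tends to zero. In that limit a pulse is assembled from orbits of simpler systems, and its existence and stability can be read off from the pieces. Far less is known once the timescales are no longer widely separated, although this is where propagation fails. In this work, we follow the pulses of the FitzHugh-Nagumo system through that regime. We show that the fast pulse can be deformed, through traveling pulses, into the slow one.

We study the system \cite{NAY}
\begin{equation}\label{PDE}
\begin{aligned}
u_t&=u_{xx}+f(u)-v\\
v_t&=\eps(u-\gamma v),
\end{aligned}
\qquad f(u)=u(1-u)(u-a),
\end{equation}
on the real line. Here $\eps>0$ is arbitrary, and the constants $a$ and $\gamma$ are fixed once and for all with
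\begin{equation}\label{range}
0<a<\frac12,\qquad 0\le\gamma<\frac{4}{(1-a)^2}.
\end{equation}
The condition on $\gamma$ says exactly that $(0,0)$ is the only constant solution. A solution depending on $z=x+ct$, with $c>0$, satisfies
\begin{equation}\label{ODE}
\begin{pmatrix}u\\ w\\ v\end{pmatrix}'=\begin{pmatrix}w\\ cw+v-f(u)\\ b(u-\gamma v)\end{pmatrix},\qquad b=\frac{\eps}{c},
\end{equation}
and a \emph{pulse} is a nonconstant solution of (\ref{ODE}) homoclinic to the origin.

For small $\eps$ there are two classical pulses \cite{Has76,Car77,JKL,KSS}. The speed of the \emph{fast} pulse tends to the speed
\[
c^*=\frac{1-2a}{\sqrt2}
\]
of the Nagumo front as $\eps\to0$, while the \emph{slow} pulse has speed of order $\sqrt\eps$. The former is stable \cite{Jon84,Yan85} and the latter is unstable \cite{Flo91}. Cornwell and Jones \cite{CJ} carried the existence and stability of the fast pulse over to the system in which $v$ diffuses as well, computing a Maslov index from the singular orbit. All of these results describe the limit $\eps\to0$. They leave open what becomes of the two pulses as $\eps$ grows.

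The expected answer is that they meet. This is what happens for piecewise linear $f$, where the waves can be computed explicitly \cite{McK70,RK73}, and numerical continuation for the cubic produces a C-shaped curve with the fast and slow pulses on its two arms \cite{CKKOS,GK09,CRS21}. The conjecture that the two families are connected is associated with Yanagida; see \cite{KSS}. Krupa, Sandstede and Szmolyan \cite{KSS} proved it for $a$ near $1/2$. There the two singular orbits coalesce, so the whole curve stays close to $\eps=0$ and perturbation theory applies. To our knowledge this has remained the only case in which the connection was established (compare \S2 of \cite{CRS21}). Computer-assisted proofs \cite{AK15,Cze} give fast pulses at explicit parameter values, but they do not relate the two families.

We prove the connection in the whole range (\ref{range}). The pulses on the branch all have the following shape.

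\begin{define}\label{primary}
A pulse is \textbf{primary} if $w=u'$ is positive on an interval $(-\infty,z_1)$, vanishes at $z_1$, and satisfies
\begin{enumerate}
\item[(P1)] $ww''-(w')^2<0$ on $(-\infty,z_1]$,
\item[(P2)] $w<b\max\left\{0,\ \frac{1}{2(1+a)}-\gamma u\right\}$ for all $z>z_1$.
\end{enumerate}
\end{define}

Condition (P1) says that the front is strictly concave in the $uw$-plane. Condition (P2) allows oscillations in the tail but rules out a second rapid upstroke. Our main result, Theorem \ref{main}, is that \emph{there is an arc of primary pulses in the $(c,\eps)$-plane which joins $(0,0)$ to $(c^*,0)$.} Theorem \ref{ends} shows that the profiles converge to the standing Nagumo pulse at one end of the arc and to the singular fast pulse at the other. It follows that (\ref{PDE}) has a pulse of speed $c$, for some $\eps$, if and only if $c<c^*$. It also follows that there are at least two pulses for every $\eps$ below the top of the arc. We do not prove that there are exactly two primary pulses, or that the faster one is stable when $\eps$ is not small.

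The difficulty is a loss of compactness. It is easy to see that the unstable manifold of the origin is bounded for some parameters, because it escapes in different directions for others. Without a small parameter, however, a bounded orbit has no evident reason to return to rest. System (\ref{ODE}) has periodic orbits and multiple pulses \cite{Has76,EFF,Has82}, and a curve of homoclinic orbits could end on any of them. Nor is the danger hypothetical: for $a$ slightly negative, the tail of the fast pulse grows into a second excursion \cite{CS18}. We therefore need a property of the orbit that is both open and closed under changes of the parameters, and that forces bounded orbits to converge. The pair (P1), (P2) does this job. The barrier in (P2) cannot be touched from inside, and there is a Lyapunov function below it. The concavity in (P1) prevents the front from splitting in two, which the barrier alone would permit.

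The shooting scheme descends from the work of Hastings \cite{Has76,Has82,Has15}, and carrying a qualitative property along a continuum is the strategy of Rabinowitz \cite{Rab71}. The barrier is suggested by the exact canard of the equation with $f(u)=(1+a)u^2$ and $\gamma=0$, on which $w$ is constant. The Lyapunov function is modeled on the first integral of the planar equations near a canard point \cite{KS01}. As far as we know, the barrier, the Lyapunov function and the concavity lemma are new for (\ref{ODE}).

The paper proceeds in four steps. In \S2 we prove the lemmas that control the shape of an orbit. In \S3 we use them to construct the branch. The two ends are identified in \S4, and \S5 records what the construction says about stability. An appendix states the facts about planar sets that we quote.

\section{Shape of the Wave}
We regard $(c,b)$ as the parameters, and assume $c,b>0$ unless stated otherwise. Put
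\[
\beta=1+a,\qquad \delta=b\gamma,\qquad F(u)=\int_0^uf,\qquad H(u)=u-\gamma f(u),
\]
so that $f(u)=-au+\beta u^2-u^3$. By (\ref{range}), $H(u)$ has the sign of $u$. Eliminating $v$ from (\ref{ODE}) gives
\begin{equation}\label{third}
w''+(\delta-c)w'+(f'(u)-c\delta)w=bH(u).
\end{equation}
We will also use the equivalent identity
\begin{equation}\label{Hder}
\big(v+\delta(w-cu)\big)'=bH(u).
\end{equation}

\subsection{The Unstable Manifold}
The eigenvalues at the origin solve
\begin{equation}\label{char}
(\mu^2-c\mu-a)(\mu+\delta)=b.
\end{equation}
There is a root $\mu>c$, with eigenvector $(1,\mu,b/(\mu+\delta))$. The other two roots have negative sum and positive product, so they lie in the open left half-plane. Let $\vp=(u,w,v)$ be the solution on the branch of the unstable manifold where $u>0$, continued for as long as it exists. Since $\mu$ remains simple, and is the only eigenvalue with positive real part when $c=0$ or $b=0$, this branch depends analytically on $(c,b)\in[0,\infty)^2$. We normalize $\vp$ by giving $u(0)$ a small, locally constant value.

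Let $z_1$ be the first zero of $w$, or the right end of the interval of existence if there is none, and let $u_1$ be the limit of $u$ as $z\uparrow z_1$. The part of the orbit with $z<z_1$ is the \emph{front}. It is a graph $w=W(u)$, $v=V(u)$ over $(0,u_1)$, and
\begin{equation}\label{graph}
WW'=cW+V-f,\qquad WV'=bu-\delta V.
\end{equation}
Primes on $W$ and $V$ denote derivatives in $u$. Expanding (\ref{graph}) at $u=0$ gives $W'(0)=\mu$, $V'(0)=b/(\mu+\delta)$, and
\[
(3\mu-c)W''(0)=V''(0)-2\beta,\qquad (2\mu+\delta)V''(0)=-V'(0)W''(0).
\]
Hence
\begin{equation}\label{initial}
W''(0)<0\quad\text{for }b\ge0,\qquad V''(0)>0\quad\text{for }b>0.
\end{equation}
On the front we have $ww''-(w')^2=W^3W''$, so concavity of $W$ is the same as log-concavity of $w$. Also $v''+\delta v'=bw>0$ there, so $v$ is positive and increasing. If $w$ has a zero, then $w'(z_1)\le0$, and therefore
\begin{equation}\label{peak}
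0<v(z_1)\le f(u_1),\qquad a<u_1<1.
\end{equation}

\subsection{Concavity along the Front}
The following lemma shows that an inflection point cannot be born in the interior of a concave front. It is here that we rely most heavily on $f$ being a cubic.

\begin{lemma}\label{concave}
If $W''\le0$ on $(0,u_1)$, then $W''<0$ on $(0,u_1)$, and $w$ has a zero.
\end{lemma}

\begin{proof}
We first check that $V$ is convex. As functions of $z$, the quantities $r=v'/w=V'(u)>0$ and $k=w'/w=W'(u)$ satisfy $r'=b-(\delta+k)r$. Hence
\[
r''+(\delta+k)r'=-k'r\ge0.
\]
Since $r'>0$ near $-\infty$ by (\ref{initial}), it follows that $r'>0$ on the whole front.

Now suppose that $W''(\ub)=0$ for some $\ub\in(0,u_1)$. Then $W'''(\ub)=0$ and $W''''(\ub)\le0$. Write $\Wb=W(\ub)$ and $P=W'(\ub)$, and let $\ell(s)=\ell_0+Ps$ be the tangent line to $W$ at $\ub$. Concavity and (\ref{initial}) give $\ell_0>0$. In the variable $u$, equation (\ref{third}) reads
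\[
W^2W''=bH-W\big[(W'-c)(W'+\delta)+f'\big].
\]
Near $\ub$, the right side differs by $O(|s-\ub|^3)$ from the polynomial
\[
\Xi(s)=bH(s)-\ell(s)\big[\Phi+f'(s)\big],\qquad \Phi=(P-c)(P+\delta).
\]
Thus $\Xi(\ub)=\Xi'(\ub)=0$ and $\Xi''(\ub)\le0$. The coefficient of $s^3$ in $\Xi$ is $\delta+3P$, and $\Xi''=6\ell-(2P+\delta)f''$. Consequently
\begin{equation}\label{Xi}
\Xi(s)=(s-\ub)^2\big[-N+(\delta+3P)(s-\ub)\big],\qquad N=\Big(P+\frac\delta2\Big)(2\beta-6\ub)-3\Wb\ge0.
\end{equation}
If $\delta+3P<0$, then $\ell$ vanishes at some $s>\ub$. At that point $\Xi(s)=bH(s)>0$, contrary to (\ref{Xi}). So $\delta+3P\ge0$. Evaluating $\Xi$ at $s=0$ in both ways, we find
\begin{equation}\label{lower}
\ell_0(\Phi-a)=\ub^2\big[N+(\delta+3P)\ub\big]\ge0.
\end{equation}
In particular $\Phi>0$, and since $P+\delta\ge0$ we conclude that $P>c$.

For an estimate in the opposite direction, integrate the first equation in (\ref{graph}) over $[0,\ub]$, multiply by two, and subtract $\ub$ times the same equation at $\ub$. This gives
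\[
\Wb\ell_0=c\Big(2\int_0^{\ub}W-\ub\Wb\Big)+\Big(2\int_0^{\ub}V-\ub V(\ub)\Big)+\frac{\beta\ub^3}{3}-\frac{\ub^4}{2}.
\]
The first parenthesis is at most $\ub\ell_0$ because $W\le\ell$. The second is nonpositive because $V$ is convex. Using $\Wb\ge P\ub$ and (\ref{lower}), we obtain
\[
\frac{\beta\ub^3}{3}>\ell_0(\Wb-c\ub)\ge\frac{\Wb\ell_0\Phi}{P(P+\delta)}\ge\frac{\ub^2\,\Wb\big[N+(\delta+3P)\ub\big]}{P(P+\delta)}\ge\frac{\ub^3\big[N+3\Wb+\delta\ub\big]}{P+\delta}.
\]
On the other hand, $N+3\Wb$ equals $(P+\delta/2)(2\beta-6\ub)$ and is at least $3P\ub$. Averaging these two facts with weights $1/3$ and $2/3$ yields
\[
N+3\Wb+\delta\ub\ge\frac{\beta(2P+\delta)}{3}.
\]
The last two displays imply $P+\delta>2P+\delta$, which is false. Therefore $W''<0$.

Finally, concavity gives $W\le\mu u$ and $W'\le\mu$, so $0<V\le f(u)+\mu^2u$ by (\ref{graph}). This bounds $u$, and then $w$ and $v$, on the front. If $w$ had no zero, the orbit would converge to an equilibrium with $u>0$, and there is none.
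\end{proof}

\subsection{A Barrier along the Back}
Define
\[
m=\frac{b}{2\beta},\qquad \psi(u)=m-\delta u,\qquad \psi^+=\max\{\psi,0\},\qquad T=\{(u,w,v):w<\psi^+(u)\}.
\]
Condition (P2) says that the orbit lies in $T$ after its peak. Along any solution of (\ref{ODE}), the function $Y=\psi(u)-w$ satisfies
\begin{equation}\label{Yeq}
Y''-cY'+f'(u)Y=-R(u),\qquad R=bH-\psi f',
\end{equation}
by (\ref{third}). The value of $m$ is chosen to cancel the linear term in $R$. Indeed,
\begin{equation}\label{Rpos}
R(u)=ma+u^2\big(m+\delta\beta+2\psi(u)\big),\qquad\text{so }R>0\text{ wherever }\psi\ge0.
\end{equation}

\begin{lemma}\label{touch}
A solution that lies in $\Tb$ for $z$ in an open interval lies in $T$ on that interval.
\end{lemma}

\begin{proof}
Suppose that $w=\psi^+(u)$ at $z_0$. If $\psi(u)>0$ there, then $Y$ has a local minimum $0$ at $z_0$, whereas $Y''=-R<0$ by (\ref{Yeq}). If $\psi(u)\le0$, then $u(z_0)>0$, $w(z_0)=0$, and $w(z)\le\delta|u(z)-u(z_0)|$ nearby. The right side is $O(|z-z_0|^2)$, so $w'(z_0)=0$. It is then $O(|z-z_0|^3)$, so $w''(z_0)\le0$. But $w''(z_0)=bH(u(z_0))>0$ by (\ref{third}).
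\end{proof}

There are two ways for an orbit to fail to return to rest. One of them is to enter the open set
\[
\cE=\{u<0,\ w<0,\ w'<0\}\subset T,
\]
where $w'$ stands for $cw+v-f(u)$.

\begin{lemma}\label{exit}
Consider a nonconstant solution of (\ref{ODE}).
\begin{enumerate}
\item If $u,w,w'\le0$ at $z_0$, then the solution lies in $\cE$ for all $z>z_0$.
\item If $u,w,w'\ge0$ at $z_0$, then the solution lies outside $\Tb$ at some $z>z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three quantities cannot all vanish. By (\ref{third}), the derivative of $e^{(\delta-c)z}w'$ has the sign of
\[
g=bH(u)-f'(u)w+c\delta w.
\]
If $u,w\le0$ and $(u,w)\ne(0,0)$, then $f'(u)<0$ and $g<0$. This proves (1).

For (2), suppose that the solution stays in $\Tb$. If $u>0$ and $w=0$, then $g>0$. If $u\ge0$ and $0<w\le\psi(u)$, then
\[
g\ge\Big(1-\frac w\psi\Big)bH+\frac w\psi R>0.
\]
Hence $u,w,w'>0$ for all $z>z_0$. Since also $w\le m$, the solution exists for all $z>z_0$, $u\to\infty$, and $v$ is bounded below. Then $w'=cw+v-f(u)\to\infty$, contradicting $w\le m$.
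\end{proof}

In particular, the branch of the unstable manifold with $u<0$ lies in $\cE$. Every pulse is therefore a translate of $\vp$.

\subsection{Return to Equilibrium}
On the open set where $\psi(u)>0$ and $Y>0$, define
\begin{equation}\label{Lambda}
\Lambda=\frac{Y'}{Y}-c\log Y+\frac{v+\delta(w-cu)}{m}+\int_0^u\frac{R(s)}{\psi(s)^2}\,ds.
\end{equation}
This is a smooth function of $(u,w,v)$, since $Y'=-(c+\delta)w-v+f(u)$. To differentiate it along solutions, note from (\ref{Yeq}) that
\[
\Big(\frac{Y'}{Y}-c\log Y\Big)'=-\Big(\frac{Y'}{Y}\Big)^2-f'-\frac RY.
\]
Since $f'=(bH-R)/\psi$ and $w=\psi-Y$, we have
\[
f'+\frac RY=\frac{bH}{\psi}+\frac{Rw}{\psi Y}=\frac{bH}{m}+\frac{b\delta\,uH}{m\psi}+\frac{Rw}{\psi^2}+\frac{Rw^2}{\psi^2Y}.
\]
The first and third terms on the right are the derivatives of the last two terms in (\ref{Lambda}), by (\ref{Hder}). We arrive at
\begin{equation}\label{Lyap}
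\Lambda'=-\Big(\frac{Y'}{Y}\Big)^2-\frac{b\delta\,uH(u)}{m\psi}-\frac{Rw^2}{\psi^2Y}\le0,
\end{equation}
with strict inequality unless $w=0$.

\begin{lemma}\label{return}
A solution that is bounded and lies in $\Tb$ for all large $z$ converges to the origin as $z\to\infty$.
\end{lemma}

\begin{proof}
Its $\omega$-limit set $\Omega$ is a compact invariant subset of $\Tb$, so $\Omega\subset T$ by Lemma \ref{touch}. At a point of $\Omega$ where $u$ is largest we have $w=0$, and hence $\psi(u)>0$. Since $\psi$ is nonincreasing, $\psi>0$ and $Y>0$ on all of $\Omega$. Thus $\Lambda$ is defined near $\Omega$. It is eventually nonincreasing along the solution, so it is constant on $\Omega$. By (\ref{Lyap}), $w=0$ on $\Omega$. Therefore $\Omega$ consists of equilibria, and $\Omega=\{0\}$.
\end{proof}

\section{Existence of the Branch}
Let $\cQ=(0,\infty)^2$. We call $(c,b)\in\cQ$ \emph{admissible} if the component $w$ of $\vp$ has a zero, and (P1) and (P2) hold on the interval of existence of $\vp$. No boundedness is required. Note that (P1) at $z_1$ means $w'(z_1)<0$. Writing $\cA$ for the admissible set, we divide $\cQ$ into three parts:
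\[
\cU=\cQ\setminus\cA,\qquad \cO=\{(c,b)\in\cA:\vp\text{ enters }\cE\},\qquad \cP=\cA\setminus\cO.
\]
The plan is to show that $\cP$ consists of pulses and separates $\cO$ from $\cU$.

\subsection{Shooting in Two Parameters}

\begin{lemma}\label{open}
The sets $\cO$ and $\cU$ are open.
\end{lemma}

\begin{proof}
Condition (P1) is open: $W''<0$ near $u=0$ locally uniformly in the parameters by (\ref{initial}), the rest of the front is compact, and $z_1$ is a simple zero of $w$. Suppose that $(c,b)\in\cO$ and $\vp(z_2)\in\cE$. For nearby parameters, $w<0$ just after the peak, and the orbit remains in $T$ until $z_2$ by continuous dependence. After that it stays in $\cE\subset T$. Hence $\cO$ is open.

Now let admissible parameters $(c_n,b_n)$, with peaks at $z_1^n$, converge to $(c,b)\in\cQ$. Let $\vp$ and $z_1$ belong to the limit. By continuous dependence, $\liminf z_1^n\ge z_1$, so $W''\le0$ on $(0,u_1)$. By Lemma \ref{concave}, $W''<0$ and $z_1$ is a zero of $w$.

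We claim that $z_1^n\to z_1$. This is clear if $w'(z_1)<0$. If $w'(z_1)=0$, then $w''(z_1)=bH(u_1)>0$, so $w$ is positive on both sides of $z_1$. Were $z_1^n>z_1+\eta$ for infinitely many $n$, with $\eta>0$ small, log-concavity would give $w_n(z_1)^2\ge w_n(z_1-\eta)w_n(z_1+\eta)$. This fails in the limit, which proves the claim.

It follows that $\vp(z)\in\Tb$ for $z>z_1$. Lemma \ref{exit}(2) now excludes $w'(z_1)=0$, and Lemma \ref{touch} gives (P2). So $\cA$ is closed in $\cQ$.
\end{proof}

\begin{lemma}\label{bounded}
The solution $\vp$ is a primary pulse if and only if $(c,b)\in\cP$. These pulses are uniformly bounded when $c$, $1/c$ and $b$ are bounded.
\end{lemma}

\begin{proof}
A pulse cannot enter $\cE$, so the parameters of a primary pulse lie in $\cP$. Conversely, let $(c,b)\in\cP$. On the front, $0<u<1$ and $0<v<1$ by (\ref{peak}). By Lemma \ref{exit},
\begin{equation}\label{signs}
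\text{there are no $z\ge z_1$ and $\sigma=\pm1$ such that }\sigma u,\ \sigma w,\ \sigma w'\ge0\text{ at $z$.}
\end{equation}
Take $M\ge4$ and $\rho=2M^{1/3}$, so that $f(\rho)\le-M$ and $f(-\rho)\ge M$. Suppose that there is a first $z_*>z_1$ at which $|u|=\rho$ or $|v|=M$. If $\sigma u=\rho$ there, then $\sigma w\ge0$ and $\sigma w'\ge0$, contradicting (\ref{signs}). So $\sigma v=M$ for some $\sigma$. Then $\sigma v'\ge0$, and hence $\sigma u\ge0$, at $z_*$.

Let $[z_0,z_*]$ be the maximal interval on which $\sigma v\ge M/2$. Since $\sigma v'\le b\rho$ there, its length is at least $M/(2b\rho)$. At any point of this interval where $\sigma u\ge0$, we have $\sigma(w'-cw)=\sigma(v-f(u))\ge1$, and therefore $\sigma w<0$ by (\ref{signs}). Moving backward from $z_*$, we see that these three inequalities hold on the entire interval. If its length exceeds $1$, choose $z'\in[z_0,z_0+1]$ with $|w(z')|\le\rho$, by the mean value theorem. Integrating $\sigma(w'-cw)\ge1$ gives $z_*-z'\le\rho+c\rho$. In either case
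\[
M\le2b\rho\,(1+\rho+c\rho),
\]
which is false for large $M$.

Thus $u$ and $v$ are bounded, and $\vp$ exists for all $z$. Moreover $|w|\le c^{-1}\sup|v-f(u)|$, since otherwise $w$, and with it $u$, would grow exponentially. These bounds have the stated uniformity. By Lemma \ref{return}, $\vp$ is a pulse.
\end{proof}

\subsection{The Boundary of the Parameter Region}
The next two lemmas locate $\cO$ and $\cU$. The first collects classical a priori bounds. Set $\kappa=(1-a)^2/4$, so that $uf(u)\le\kappa u^2$ and $\kappa\gamma<1$, and let
\[
\Delta=\{(c,b):0<c<c^*,\ 0<b<\kappa c\}.
\]
We will compare $W$ with the Nagumo front $W_*(u)=u(1-u)/\sqrt2$, which solves $W_*W_*'=c^*W_*-f$. At a point where $W=W_*>0$,
\begin{equation}\label{contact}
W'-W_*'=c-c^*+V/W.
\end{equation}

\begin{lemma}\label{apriori}
The parameters of every pulse, primary or not, lie in $\Delta$. Moreover, $\cQ\setminus\Delta\subset\cU$.
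\end{lemma}

\begin{proof}
If $c\ge c^*$, then $\mu>1/\sqrt2$ by (\ref{char}). So $W>W_*$ for small $u$, and (\ref{contact}) preserves this inequality while $u<1$. In view of (\ref{peak}), $w$ has no zero. Thus there is no pulse, and $(c,b)\in\cU$.

Along any solution,
\begin{equation}\label{G}
G=uw-\frac{cu^2}{2}-\frac{v^2}{2b}\qquad\text{satisfies}\qquad G'=w^2-uf(u)+\gamma v^2.
\end{equation}
For a pulse, multiply the second equation in (\ref{ODE}) by $w$, integrate, and use $u=v'/b+\gamma v$. With norms taken in $L^2(\bbR)$, the result is
\begin{equation}\label{energy}
c\|w\|^2=\frac1b\|v'\|^2=b\|u-\gamma v\|^2,\qquad \|u\|^2=\frac cb\|w\|^2+\gamma^2\|v\|^2.
\end{equation}
Integrating (\ref{G}) gives $\|w\|^2+\gamma\|v\|^2<\kappa\|u\|^2$. Since $\kappa\gamma<1$, (\ref{energy}) now forces $b<\kappa c$.

The set $\cQ\setminus\Delta$ is connected, misses $\cP$, and meets $\cU$. By Lemma \ref{open} it is contained in $\cU$.
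\end{proof}

\begin{lemma}\label{base}
If $0<c_0<c^*$, then every point of $\cQ$ sufficiently close to $(c_0,0)$ belongs to $\cO$.
\end{lemma}

\begin{proof}
Take $(c,b)=(c_0,0)$, so that $v\equiv0$. Now $\mu<1/\sqrt2$, and (\ref{contact}) gives $W<W_*$ on the front. By (\ref{graph}),
\[
0<F(u_1)=c\int_0^{u_1}W<c^*\int_0^1W_*=F(1).
\]
Hence $a<u_1<1$, and $z_1$ is a zero of $w$ with $w'(z_1)<0$. The function $w^2/2+F(u)$ is increasing, and $F(u_1)$ is the maximum of $F$ on $[0,u_1]$. So $w<0$ after $z_1$, and the solution reaches $u=0$. There $w'=cw<0$, and it enters $\cE$.

To verify (P1), let $k=w'/w$ and $S=-k'=k^2-ck+f'(u)$. Then
\[
S'+(2k-c)S=f''(u)w.
\]
The right side changes sign at most once on the front, from positive to negative. Since $S>0$ near $-\infty$ and near $z_1$, an integrating factor shows that $S>0$ throughout. The first paragraph of the proof of Lemma \ref{open} now applies at $(c_0,0)$.
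\end{proof}

\subsection{The Splitting Function and Completion of the Construction}
Fix $p_0\in\cP$. Near the origin, choose linear coordinates $(\xi,\eta)\in\bbR\times\bbR^2$ adapted to the unstable and stable eigenspaces at $p_0$, with $\xi$ increasing along the eigenvector given in \S2.1. For parameters $p$ near $p_0$, the local stable manifold is an analytic graph $\xi=h(\eta,p)$. Choose $z_2>z_1$ so large that the pulse at $p_0$ stays in a small neighborhood of the origin for $z\ge z_2$, and define the analytic function
\[
D(p)=\xi(z_2)-h(\eta(z_2),p),
\]
where $(\xi,\eta)(z_2)$ are the coordinates of $\vp(z_2)$ at the parameter $p$.

\begin{lemma}\label{split}
Near $p_0$, the sets $\cU$, $\cP$ and $\cO$ are given by $D>0$, $D=0$ and $D<0$, respectively. The pulses, translated so that $z_1=0$, depend continuously on $p\in\cP$ in $H^1(\bbR)$. The set $\cP$ has empty interior.
\end{lemma}

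\begin{proof}
The origin is an interior point of $T$. For $p$ near $p_0$, condition (P1) holds and $\vp$ lies in $T$ between its peak and $z_2$. If $D=0$, the solution then converges to the origin within $T$, at a uniform exponential rate. This gives $p\in\cP$ and the continuity of the profiles. If $D\ne0$, the solution stays near the origin until it passes close to a fixed point on one branch of the local unstable manifold. At that moment $u$, $w$ and $w'$ all have the sign of $D$. By Lemma \ref{exit}, $p\in\cU$ if $D>0$, and $p\in\cO$ if $D<0$.

The set $\cP$ is closed in $\cQ$ and is locally the zero set of an analytic function. By the identity theorem, its interior is also closed in $\cQ$. Since $\cP\ne\cQ$, the interior is empty.
\end{proof}

We now have all of the ingredients for the main result.

\begin{theorem}\label{main}
Assume (\ref{range}). There is a continuous injective curve $s\mapsto(c(s),\eps(s))$, $0\le s\le1$, from $(0,0)$ to $(c^*,0)$, such that for each $0<s<1$ we have $c(s),\eps(s)>0$, and (\ref{PDE}) with $\eps=\eps(s)$ has a primary pulse of speed $c(s)$. Away from its endpoints the curve is piecewise analytic, and the profiles depend continuously on $s$ in $H^1(\bbR)$. Furthermore:
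\begin{enumerate}
\item A pulse of speed $c>0$ exists for some $\eps>0$ if and only if $c<c^*$.
\item Let $\eps_*=\max_s\eps(s)$. For every $\eps\in(0,\eps_*)$, the curve contains at least two primary pulses with different speeds, and $\eps_*<(1-a)^2(1-2a)^2/8$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_{\rm s}=(0,0)$ and $p_{\rm f}=(c^*,0)$. These points divide the boundary of the triangle $\Delta$ into two open arcs, the base $I$ and the remainder $J$. Put $K=\cP\cup\{p_{\rm s},p_{\rm f}\}$. By Lemmas \ref{open}, \ref{apriori} and \ref{base}, the set $\overline\Delta\setminus K$ is the disjoint union of the relatively open sets $\cO\cup I$ and $\cU\cap\overline\Delta$, and the second of these contains $J$. Thus $K$ is compact and separates $I$ from $J$ in $\overline\Delta$.

Glue two copies of $\overline\Delta$ along their boundaries to form a sphere. The two copies of $K$ together separate a point of $I$ from a point of $J$. By (A1) in the appendix, so does one component of their union. This component meets both arcs of $\p\Delta$ between the two points, so it contains $p_{\rm s}$ and $p_{\rm f}$. Projecting back to $\overline\Delta$, we see that $p_{\rm s}$ and $p_{\rm f}$ lie in the same component $K_0$ of $K$.

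By Lemma \ref{split} and (A2), $\cP$ is a locally finite graph with analytic edges. Hence $K_0$ is locally connected, except possibly at $p_{\rm s}$ and $p_{\rm f}$. By (A3), it contains an arc joining these points, and the interior of the arc lies in $\cP$. Setting $\eps=bc$ gives the desired curve, and Lemmas \ref{bounded} and \ref{split} give the statements about the profiles. Assertions (1) and (2) follow from the intermediate value theorem and Lemma \ref{apriori}, which gives $\eps<\kappa c^2<\kappa(c^*)^2$.
\end{proof}

\section{The Two Ends of the Branch}
It remains to show that the branch joins the two classical families. Let $U$ be the standing Nagumo pulse, that is, the positive even solution of $U''+f(U)=0$ that decays at infinity. Let $u^*=2\beta/3$ and $v^*=f(u^*)$. The symmetry $f(u^*-s)=v^*-f(s)$ turns the Nagumo front into a back at the level $v=v^*$, with the same speed $c^*$. The \emph{singular orbit} $S_0$ is the union of the four curves
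\[
\begin{array}{lll}
w=W_*(u), & v=0, & 0\le u\le1,\\
w=0, & v=f(u), & u^*\le u\le 1,\\
w=-W_*(u^*-u), & v=v^*, & u^*-1\le u\le u^*,\\
w=0, & v=f(u), & u^*-1\le u\le0.
\end{array}
\]

\begin{theorem}\label{ends}
Consider a sequence of primary pulses with $\eps_n\to0$, translated so that $z_1=0$. Then the speeds $c_n$ can accumulate only at $0$ and $c^*$.
\begin{enumerate}
\item If $c_n\to0$, then $(u_n,v_n)\to(U,0)$ in $H^1(\bbR)$, and $\eps_n/c_n^2\to\|U'\|^2/\|U\|^2$.
\item If $c_n\to c^*$, then the orbits converge to $S_0$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

These are the limits from which the slow and fast pulses are constructed in \cite{KSS} and \cite{JKL}. Since those pulses are locally unique, they make up the two ends of the curve in Theorem \ref{main}. The first assertion of Theorem \ref{ends} follows from Lemmas \ref{apriori} and \ref{base}. We treat the two ends in turn.

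\subsection{The Slow End}
Suppose that $c_n\to0$, so that $b_n\to0$ by Lemma \ref{apriori}. At $(c,b)=(0,0)$, the solution $\vp$ is $(U,U',0)$. Fix $Z>0$ with $U(Z)<a/4$. By continuity of the unstable manifold, $u_n\to U$ in $H^1(-\infty,Z)$, $w_n(Z)\to U'(Z)$, and $v_n(Z)=O(b_n)$. The function in (\ref{G}) therefore satisfies
\[
G_n(Z)\to-\theta(Z),\qquad \theta(Z)=|U(Z)U'(Z)|.
\]
While $u\le a/2$, we have $G'\ge w^2+au^2/4\ge\sqrt a\,|uw|$. If $u_n$ first reached $a/2$ after $Z$ at a point $z'$, then (P2) would give $G_n(z')\le am_n/2=o(1)$, and hence
\[
\theta(Z)+o(1)\ge\sqrt a\int_Z^{z'}|u_nw_n|\,dz\ge\frac{3a^{5/2}}{32}.
\]
This is impossible when $Z$, and then $n$, are large. So $u_n<a/2$ on $[Z,\infty)$, and
\[
\int_Z^\infty\Big(w_n^2+\frac a4u_n^2\Big)dz\le\theta(Z)+o(1).
\]
Letting $Z\to\infty$ shows that $u_n\to U$ in $H^1(\bbR)$. Then $v_n=u_n''-c_nu_n'+f(u_n)\to0$ in $H^{-1}$, while $v_n'\to0$ in $L^2$ by (\ref{energy}). Together these give $v_n\to0$ in $H^1$. The limit of $\eps_n/c_n^2=b_n/c_n$ follows from (\ref{energy}).

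\subsection{The Fast End}
Suppose that $(c_n,b_n)\to(c^*,0)$. The orbits are uniformly bounded by Lemma \ref{bounded}, and we may pass to subsequences freely. Let $u_L<u_R$ be the zeros of $f'$, and note that $0<u_L<u_R<u^*$.

On the front, $W_n\to W_*$ locally uniformly on $[0,1)$. By (\ref{peak}), the peak values of $u_n$ tend to $1$, and $v_n\to0$ uniformly on the front. By concavity, the fronts converge to the first piece of $S_0$.

Next, take any $\zeta_n\ge0$. A subsequence of the translates $\vp_n(\zeta_n+\cdot)$ converges locally uniformly to a bounded solution of
\[
u''-c^*u'+f(u)=\bar v,\qquad v\equiv\bar v.
\]
This limit has $w\le0$ everywhere. Indeed, this follows from (P2) if $\zeta_n\to\infty$, and otherwise the limit is the equilibrium $(1,0,0)$. If $w$ vanishes somewhere, then so does $w'$, and the limit is an equilibrium $(u,0,f(u))$. If not, we call the limit a \emph{jump}. Since $w^2/2+F(u)-\bar vu$ increases, a jump runs from a zero $s_2$ of $f-\bar v$ down to a zero $s_1$, with $\int_{s_1}^{s_2}(f-\bar v)<0$. Thus $s_1$ is the smallest zero, and $s_1<u_L<s_2$.

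The only jump with $s_2\ge u_R$ is the back of $S_0$. To see this, write a jump as $w=-B(u)$, so that $BB'=-c^*B+\bar v-f$, and let $B_*$ describe the back. Where $B=B_*>0$, the derivative of $B-B_*$ has the sign of $\bar v-v^*$. If $\bar v>v^*$, however, $B-B_*$ passes from positive to negative on $[u^*-1,s_2]$. If $\bar v<v^*$, it passes from negative to positive on $[s_1,u^*]$. Hence $\bar v=v^*$, and the jump is the back, by uniqueness of the unstable manifold of the saddle at $u^*$.

By (\ref{Hder}), every pulse has $\int H(u)=0$, so $u_n$ has a first zero $z_2^n>0$. By (\ref{signs}), $w_n<0$ on $(0,z_2^n]$. Write this part of the orbit as $w=-B_n(u)$, and extend $B_n$ by zero to $[0,1]$. The functions $B_n^2$ are uniformly Lipschitz, so we may assume that $B_n\to B_\infty$ uniformly. Each component of $\{B_\infty>0\}$ is traced by a jump, and hence contains $u_L$. So there is at most one. Let $s_2$ be its right endpoint, with $s_2=0$ if there is none.

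On a compact subinterval of $(s_2,1)$, all limits are equilibria, so $v_n-f(u_n)\to0$ uniformly. Since $H>0$, it follows that $v_n$ increases there as $u_n$ decreases. Thus $f$ is nonincreasing on $(s_2,1)$, which means that $s_2\ge u_R$. The jump is therefore the back, and $s_2=u^*$. This accounts for the second and third pieces of $S_0$.

Finally, consider $z\ge z_2^n$. We claim that $\limsup_n\sup_{z\ge z_2^n}u_n\le0$. Otherwise $u_n$ returns from $0$ to some fixed $\eta\in(0,u_L)$, and by (\ref{signs}) it climbs from $\eta/2$ to $\eta$ with $w_n>0$. All limits taken on this stretch are equilibria, so again $v_n-f(u_n)\to0$ and $v_n$ increases. This contradicts $f(\eta)<f(\eta/2)$.

Consequently, a limit with $\zeta_n\ge z_2^n$ is the back if $\zeta_n-z_2^n$ is bounded, and is an equilibrium with $u\le0$ if $\zeta_n-z_2^n\to\infty$. If $v_n$ rose to $v^*+\eta$ after $z_2^n$, for some fixed $\eta>0$, then $u_n\ge\gamma v_n\ge0$ at the first such time. The corresponding limit would be an equilibrium with $u=0$ and $v>0$, which is absurd. Hence $\bar v\le v^*$ in every limit. Since $v_n$ passes continuously from $v^*+o(1)$ to $0$, the remaining limit points are exactly the fourth piece of $S_0$. This completes the proof of Theorem \ref{ends}.

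\section{Stability of the Waves}
Linearizing (\ref{PDE}) about a pulse in the moving frame gives the operator
\[
L\begin{pmatrix}p\\ q\end{pmatrix}=\begin{pmatrix}p''-cp'+f'(u)p-q\\ -cq'+\eps(p-\gamma q)\end{pmatrix},
\]
which has the eigenvalue $0$ because of translation invariance. Evans \cite{Eva75} showed that the direction in which the invariant manifolds split as $c$ varies determines the parity of the number of unstable eigenvalues. Lemma \ref{split} supplies this direction for every $\eps$.

\begin{theorem}\label{stab}
Fix any $\eps>0$ for which a primary pulse exists. Then there are only finitely many primary pulses, up to translation. For the slowest one, either $L$ has a positive eigenvalue or $0$ is not algebraically simple. For the fastest one, if $0$ is algebraically simple, then the number of positive eigenvalues, counted with multiplicity, is even.
\end{theorem}

\begin{proof}
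Throughout the proof, $c$ varies with $\eps$ fixed. By Lemma \ref{apriori}, the speeds of primary pulses form a compact subset of $(0,\infty)$. Locally it is the zero set of an analytic function, so its set of accumulation points is open and closed, and therefore empty. Speeds below the slowest or above the fastest correspond to points of $\cU$, by Lemmas \ref{open} and \ref{apriori}. Lemma \ref{split} then gives $\p_cD\le0$ at the slowest pulse and $\p_cD\ge0$ at the fastest.

We recall the argument of Evans in the form needed here. For $\lambda\ge0$, the eigenvalue problem is $X'=A(\lambda,z)X$, where $X=(p,p',q)$ and
\[
A(\lambda,z)=\begin{pmatrix}0&1&0\\ \lambda-f'(u)&c&1\\ b&0&-\delta-\lambda/c\end{pmatrix}.
\]
As in (\ref{char}), the limiting matrix has one unstable eigenvalue $\mu(\lambda)$ and two stable ones. The right and left eigenvectors for $\mu(\lambda)$ can be taken positive. Let $X$ be the solution asymptotic to $e^{\mu(\lambda)z}$ times the right eigenvector at $-\infty$. Let $X^\dagger$ be the solution of the adjoint equation asymptotic to $e^{-\mu(\lambda)z}$ times the left eigenvector at $+\infty$. The Evans function $E(\lambda)=X^\dagger\cdot X$ is analytic, and its zeros are the eigenvalues of $L$, with order equal to algebraic multiplicity \cite{Eva75}. If $\lambda>\max f'$, the off-diagonal entries of $A$ are nonnegative. Then $X$ and $X^\dagger$ are positive, and so $E(\lambda)>0$.

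At $\lambda=0$, $X$ is a positive multiple of $\vp'$, and $X^\dagger(z_2)$ is a positive multiple of the gradient of $\xi-h$. Now $\p_\lambda A\,\vp'=(0,w,-v'/c)$ is precisely the derivative of the vector field (\ref{ODE}) with respect to $c$. By variation of constants, $E'(0)$ and $\p_cD$ are both positive multiples of
\[
\int_{\bbR}X^\dagger\cdot(0,w,-v'/c)\,dz.
\]
Since $E(0)=0$ and $E(\lambda)>0$ for large $\lambda$, the number of positive zeros is odd if $\p_cD<0$ and even if $\p_cD>0$. If $\p_cD=0$, the zero at the origin is multiple.
\end{proof}

\subsection{Concluding Remarks}
Two parts of the numerical picture remain unproved. One is that $\cP$ consists of a single curve on which $\eps$ has only one critical point. The other is that the pulses on its upper arm are all stable. Theorem \ref{stab} gives only a parity, and it says nothing about complex eigenvalues. For equal diffusivities, the Maslov index of \cite{CJ} counts unstable eigenvalues exactly when $\eps$ is small, and a barrier for that four-dimensional system would be a natural step toward following its pulses globally.

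The barrier used here is not peculiar to traveling waves. For any smooth solution of (\ref{PDE}), the function $\mathcal{Y}=\eps/(2\beta)-\eps\gamma u-u_t$ satisfies
\[
\mathcal{Y}_t=\mathcal{Y}_{xx}+f'(u)\mathcal{Y}+\eps\Big(\frac{a+3u^2}{2\beta}+\gamma u^2(\beta-2u)\Big),
\]
of which (\ref{Yeq}) is a special case. When $\gamma=0$ the last term is positive, so $\mathcal{Y}$ obeys a maximum principle even though the system itself has no comparison principle. The value of that term at $u=0$ changes sign with $a$. This is consistent with the growth of a second excursion found in \cite{CS18} just below $a=0$.

\appendix
\section{Planar Sets}
The proof of Theorem \ref{main} uses three standard facts.
\begin{enumerate}
\item[(A1)] If a closed subset of the two-sphere separates two points, then one of its components separates them (Chapter V of \cite{New}).
\item[(A2)] Let $D$ be real analytic near $p\in\bbR^2$, with $D(p)=0$ and $D\not\equiv0$. In a suitable neighborhood of $p$, the zero set of $D$ consists of $p$ and finitely many disjoint analytic arcs, each having $p$ as an endpoint (Chapter 6 of \cite{KP}).
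\item[(A3)] A compact connected metric space that is locally connected at all but finitely many points is locally connected, and hence any two of its points are joined by an arc (Corollary 5.13 and Theorem 8.23 of \cite{Nad}).
\end{enumerate}

\end{document}
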